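\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rvC}{\mathsf{C}}
\newcommand{\rvV}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An Elementary Proof of the Third-Order Term in the Normal
Approximation for the AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Tan and
Tomamichel that a third-order term of $\frac12\log n+O(1)$ is achievable on
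the additive white Gaussian noise channel, for average error probability and
a maximal or equal power constraint. The proof consists of a Lipschitz bound,
an elementary integral and a comparison of two densities. It uses no central
limit theorem, large-deviations estimate or asymptotic expansion of an
integral.
\end{abstract}

\section{Introduction}

The additive white Gaussian noise (AWGN) channel, which adds an independent
Gaussian variable to each real input symbol, is the basic model of
communication under a power constraint. Shannon~\cite{Sha48} found that its
capacity at signal-to-noise ratio $P$ is
\begin{equation}
\rvC(P)=\frac12\log(1+P)\quad\mbox{nats per channel use}.
\end{equation}
At a finite blocklength $n$, the quantity of interest is $M^*(W^n,\eps,P)$,
the size of the largest code whose average error probability is at most
$\eps$. Hayashi~\cite{Hay09} and Polyanskiy-Poor-Verd\'u~\cite{PPV10} showed
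that its logarithm agrees up to $o(\sqrt n)$ with the {\em normal
approximation} $n\rvC(P)+\sqrt{n\rvV(P)}\,\Phi^{-1}(\eps)$, where $\Phi$ is
the standard Gaussian distribution function and
\begin{equation}
\rvV(P)=\frac{P(P+2)}{2(1+P)^2}
\end{equation}
is the {\em dispersion}. The remainder was placed between $O(1)$ and
$\frac12\log n+O(1)$ in \cite[Theorem~54]{PPV10}, and Tan and
Tomamichel~\cite{TT15} proved that the upper estimate is attained.

The earlier derivations of this result that we know of follow two routes. The
first starts from the random-coding union (RCU) bound. The proof
in~\cite{TT15} restricts the output to a typical set, bounds a conditional
density by Laplace's method, sums over slices of the information density,
changes the output measure by an estimate from~\cite{PPV10}, and applies the
Berry-Esseen theorem. Yavas-Kostina-Effros~\cite{YKE21} extended this argument
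to multiple-access channels, and Erseghe~\cite{Ers16} approximated the RCU
bound by steepest descent. The second route starts from Shannon's geometric
analysis~\cite{Sha59}. Yavas-Kostina-Effros~\cite{YKE24} evaluated Shannon's
random coding bound using an expansion of the area of a spherical cap and a
Cornish-Fisher expansion of a noncentral $t$ quantile. Recently,
Taricco~\cite{Tar26} compared the exact random coding error probability with
the cone-packing converse through a local analysis of the density of the
decoding angle, taking the expansion of that converse from~\cite{YKE24}. These
last two works also bound the constant term. Both routes rely on a quantitative
central limit theorem that is quoted from elsewhere.

In this paper, we show that the third-order term requires none of these tools.
We start from Shannon's exact error probability and write it as the
expectation of $\Phi$ at a random point. Since $\Phi$ is Lipschitz, it then
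suffices to estimate two first moments. One is the mean overshoot of an
incorrect codeword above a threshold, which is an elementary integral. The
other is the mean of a chi variable, which controls the distance from that
variable to a Gaussian because the two densities cross only once.

\section{Problem Setup and Definitions}

On input $\bx\in\bbR^n$, the channel $W^n$ outputs $\bY=\bx+\bZ$ with
$\bZ\sim\calN(\mathbf 0,\mathbf I_n)$. An {\em
$(n,M,\eps,P)_{\mathrm{av}}$-code} consists of codewords
$\bx(1),\ldots,\bx(M)$ with $\|\bx(m)\|_2^2\le nP$ and disjoint decoding sets
$\mathcal D_1,\ldots,\mathcal D_M\subset\bbR^n$ such that
\begin{equation}
\frac1M\sum_{m=1}^M\Pr\big(\bx(m)+\bZ\notin\mathcal D_m\big)\le\eps .
\end{equation}
The largest $M$ for which such a code exists is $M^*(W^n,\eps,P)$.

Logarithms are natural, $|a|^+:=\max\{a,0\}$, and constants in $O(\cdot)$
depend only on $\eps$ and $P$. We write $R\sim\chi_{n-1}$ if $R$ is
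distributed as the norm of a standard Gaussian vector in $\bbR^{n-1}$. For a
normalizing constant $c_n$, whose value we never need, such a variable
satisfies
\begin{equation}
f_R(r)=c_n\,r^{n-2}\rme^{-r^2/2}\quad(r>0),\qquad\mbox{and}\qquad
\bbE[R]\le\sqrt{\bbE[R^2]}=\sqrt{n-1}. \label{eq:chi}
\end{equation}

\section{Main Result and Remarks}

We prove the following statement, which is \cite[Theorem~1]{TT15}.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $P\in(0,\infty)$. Then
\begin{equation}
\log M^*(W^n,\eps,P)\ge n\rvC(P)+\sqrt{n\rvV(P)}\,\Phi^{-1}(\eps)
+\frac12\log n+O(1). \label{eq:main}
\end{equation}
\end{theorem}

Some comments on the statement and on the origin of the ideas are in order.

\begin{enumerate}
\item All our codewords have energy exactly $nP$, so \eqref{eq:main} also
holds under the equal power constraint. By the converse in
\cite[Theorem~54]{PPV10}, which we do not reprove, \eqref{eq:main} is in fact
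an equality.

\item The ensemble, the decoder and the representation of the decoding angle
by a noncentral $t$ variable are due to Shannon~\cite{Sha59}.
M\"uller~\cite{Mul21} expressed the error probability through the best
incorrect codeword, as we do in \eqref{eq:exact}. Inequality \eqref{eq:split}
is a relaxation of Shannon's threshold union bound. It amounts to bounding the
density of the correct codeword's metric by $O(\sqrt n)$, which is also done
in \cite[Lemma~1]{Tar26}. The idea that an anti-concentration bound gains the
term $\frac12\log n$ appears in \cite[Theorem~53]{Pol10} and~\cite{TT15}. The
contribution here is the evaluation of Shannon's formula by first moments
alone.

\item In comparison with~\cite{TT15}, the typical set and the change of
measure disappear because the metric ignores $\|\bY\|_2$. Laplace's method and
the slicing argument give way to the integral \eqref{eq:overshoot}, and the
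Berry-Esseen theorem gives way to Lemma~\ref{lem:chi}. The outcome is the
explicit bound \eqref{eq:bound}, valid for every $n\ge6$.

\item Lemma~\ref{lem:chi} quantifies Fisher's approximation of a chi variable
by a Gaussian of variance $\frac12$~\cite{Fis25}; see Wallace~\cite{Wal59} for
other explicit bounds. Its proof uses the classical sign-change
argument~\cite{KN63}, in the form that a monotone likelihood ratio makes the
Wasserstein distance equal to the difference of the means (see
Ley-Reinert-Swan~\cite{LRS17}). We have not seen it applied to channel coding.

\item The term $\frac12\log n$ can be understood as follows. When an incorrect
codeword exceeds the threshold $t$ used below, it typically does so by only
$O(1/n)$. The error probability of a threshold test has slope $O(\sqrt n)$ in
$t$. An exceedance therefore costs $O(1/\sqrt n)$ instead of a full error, and
this leaves room for $\sqrt n$ times as many codewords. We do not pursue the
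constant term, or the extension to parallel channels sketched in~\cite{TT15}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

We derive a bound for fixed $n\ge6$, $M\ge2$ and $t>0$, and choose $t$ and $M$
in the last step.

\subsection{Random Codebook Generation And Encoding}

Let the codewords $\bX(1),\ldots,\bX(M)$ be independent and uniform on the
sphere of radius $\sqrt{nP}$ in $\bbR^n$. Let $\eps'$ be the error probability
of the decoder below, averaged over messages and codebooks. Some codebook does
at least as well as the average, so an $(n,M,\eps',P)_{\mathrm{av}}$-code
exists. By symmetry, we may compute $\eps'$ with $\bY=\bX(1)+\bZ$.

\subsection{Maximum-Likelihood Decoding}

The decoder outputs the message whose codeword makes the smallest angle with
$\bY$, and a tie counts as an error. Equivalently, it maximizes
\begin{equation}
q(\bx,\by):=\cot\angle(\bx,\by).
\end{equation}
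This metric is symmetric and depends only on the directions of its arguments.
(Zero or collinear arguments occur with probability zero.)

Given $\bx\ne\mathbf 0$, let $N$ be the coordinate of $\bZ$ along $\bx$, and
let $R$ be the norm of the component of $\bZ$ orthogonal to $\bx$. Whatever
$\bx$ is, $N\sim\calN(0,1)$ and $R\sim\chi_{n-1}$ are independent, and
\begin{equation}
q(\bx,\bx+\bZ)=\frac{\|\bx\|_2+N}{R},\qquad q(\bx,\bZ)=\frac NR .
\label{eq:cot}
\end{equation}

\subsection{The Random Coding Error Probability}

Put $T_m:=q(\bX(m),\bY)$. The first identity in \eqref{eq:cot}, with
$\bx=\bX(1)$, gives $T_1=(\sqrt{nP}+N)/R$. Every other codeword has the
direction of a standard Gaussian vector independent of $(\bX(1),\bZ)$. By the
second identity, $T_2,\ldots,T_M$ are therefore i.i.d.\ given $(\bX(1),\bZ)$,
each with the law of a standard Gaussian divided by an independent
$\chi_{n-1}$ variable. This law does not depend on the conditioning, so
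$N,R,T_2,\ldots,T_M$ are independent. With $T^*:=\max_{m\ge2}T_m$, averaging
over $N$ yields
\begin{equation}
\eps'=\Pr(T_1\le T^*)=\bbE\big[\Phi\big(T^*R-\sqrt{nP}\big)\big].
\label{eq:exact}
\end{equation}
Now $T^*\le t+\sum_{m\ge2}|T_m-t|^+$ and $0<\Phi'\le1/\sqrt{2\pi}$. Since $R$
is independent of $T_2,\ldots,T_M$, it follows that
\begin{equation}
\eps'\le\bbE\big[\Phi\big(tR-\sqrt{nP}\big)\big]
+(M-1)\,\kappa\,\bbE\big[|T_2-t|^+\big],
\qquad\mbox{where}\quad\kappa:=\frac{\bbE[R]}{\sqrt{2\pi}}. \label{eq:split}
\end{equation}

\subsection{Mean Overshoot Of The Decoding Metric For An Incorrect Codeword}

Since $\Pr(T_2\le s)=\bbE[\Phi(sR)]$, the density of $T_2$ is
\begin{equation}
f_{T_2}(s)=\frac{c_n}{\sqrt{2\pi}}\int_0^\infty
r^{n-1}\rme^{-(1+s^2)r^2/2}\,\rmd r=\kappa\,(1+s^2)^{-n/2},
\end{equation}
by \eqref{eq:chi} and the substitution $r\mapsto r/\sqrt{1+s^2}$. Writing
$s=t+v$ and dropping the term $v^2$ from $1+s^2$, we obtain
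\begin{equation}
\bbE\big[|T_2-t|^+\big]
\le\kappa\int_0^\infty\frac{v\,\rmd v}{(1+t^2+2tv)^{n/2}}
=\frac{\kappa\,(1+t^2)^{2-n/2}}{t^2\,(n-2)(n-4)}. \label{eq:overshoot}
\end{equation}
For $n\ge6$, we have $\kappa^2\le(n-1)/(2\pi)\le(n-2)(n-4)/n$, because
$\frac{n}{n-2}\cdot\frac{n-1}{n-4}\le\frac32\cdot\frac52<2\pi$. Hence
\begin{equation}
\kappa\,\bbE\big[|T_2-t|^+\big]\le\frac{(1+t^2)^{2-n/2}}{n\,t^2}.
\label{eq:second}
\end{equation}

\subsection{Probability That The Decoding Metric Falls Below $t$ For The
Correct Codeword}

The first term in \eqref{eq:split} is the expectation of a Lipschitz function
of $R$. The next lemma, proved in the Appendix, lets us replace $R$ by a
Gaussian.

\begin{lemma}\label{lem:chi}
Let $n\ge3$, $R\sim\chi_{n-1}$ and $G\sim\calN(\sqrt{n-2},\frac12)$. If
$h:\bbR\to\bbR$ is $L$-Lipschitz, then
\begin{equation}
\big|\bbE[h(R)]-\bbE[h(G)]\big|\le\frac{L}{\sqrt n}.
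\end{equation}
\end{lemma}

The function $h(r)=\Phi(tr-\sqrt{nP})$ is $t$-Lipschitz. If $G$ is independent
of $N$, then $\bbE[h(G)]=\Pr(N-tG\le-\sqrt{nP})$, and $N-tG$ is Gaussian with
mean $-t\sqrt{n-2}$ and variance $1+t^2/2$. Therefore
\begin{equation}
\bbE\big[\Phi\big(tR-\sqrt{nP}\big)\big]
\le\Phi\bigg(\frac{t\sqrt{n-2}-\sqrt{nP}}{\sqrt{1+t^2/2}}\bigg)
+\frac t{\sqrt n}. \label{eq:first}
\end{equation}

\subsection{Evaluating The Bound}

Let $\psi(t):=(t-\sqrt P)/\sqrt{1+t^2/2}$. Inserting \eqref{eq:second} and
\eqref{eq:first} into \eqref{eq:split}, and using $\sqrt{n-2}\le\sqrt n$,
gives
\begin{equation}
\eps'\le\Phi\big(\sqrt n\,\psi(t)\big)+\frac t{\sqrt n}
+\frac{M-1}{n\,t^2\,(1+t^2)^{n/2-2}}. \label{eq:bound}
\end{equation}
Since $\psi(\sqrt P)=0$ and $\psi'(\sqrt P)=(1+P/2)^{-1/2}>0$, the function
$\psi$ has a smooth local inverse with
$\psi^{-1}(u)=\sqrt P+u\sqrt{1+P/2}+O(u^2)$. For large $n$, we may thus set
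\begin{equation}
t:=\psi^{-1}\bigg(\frac1{\sqrt n}\,
\Phi^{-1}\Big(\eps-\frac{2+\sqrt P}{\sqrt n}\Big)\bigg),
\qquad M:=\Big\lceil\sqrt n\;t^2\,(1+t^2)^{n/2-2}\Big\rceil .
\end{equation}
As $\Phi^{-1}$ is smooth at $\eps$,
\begin{equation}
t=\sqrt P+\sqrt{\frac{1+P/2}{n}}\;\Phi^{-1}(\eps)+O\Big(\frac1n\Big).
\label{eq:t}
\end{equation}
In particular, $0<t\le1+\sqrt P$ and $M\ge2$ for large $n$, and then
\eqref{eq:bound} yields
\begin{equation}
\eps'\le\eps-\frac{2+\sqrt P}{\sqrt n}+\frac{1+\sqrt P}{\sqrt n}
+\frac1{\sqrt n}=\eps .
\end{equation}
So an $(n,M,\eps,P)_{\mathrm{av}}$-code exists. Its size satisfies
\begin{align}
\log M&\ge\frac n2\log(1+t^2)+\frac12\log n+2\log\frac t{1+t^2}\\
&=n\rvC(P)+\frac{n\sqrt P}{1+P}\big(t-\sqrt P\big)+\frac12\log n+O(1)
\label{eq:taylor}\\
&=n\rvC(P)+\sqrt{n\rvV(P)}\,\Phi^{-1}(\eps)+\frac12\log n+O(1),
\label{eq:last}
\end{align}
where \eqref{eq:taylor} is a Taylor expansion at $\sqrt P$ with
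$n(t-\sqrt P)^2=O(1)$, and \eqref{eq:last} follows from \eqref{eq:t} and
$P(1+P/2)/(1+P)^2=\rvV(P)$. The finitely many remaining values of $n$ are
absorbed in the $O(1)$ term, since $M^*\ge1$. Theorem~\ref{thm:main} is
proved.\qed

\appendices
\numberwithin{equation}{section}
\section{Proof of Lemma~\ref{lem:chi}}

Put $\mu:=\sqrt{n-2}$, so that $f_R(r)\propto r^{\mu^2}\rme^{-r^2/2}$ for
$r>0$ and $f_G(r)\propto\rme^{-(r-\mu)^2}$. The ratio $f_R/f_G$ vanishes for
$r\le0$, while for $r>0$,
\begin{equation}
\frac{\rmd}{\rmd r}\log\frac{f_R(r)}{f_G(r)}
=\frac{\mu^2}{r}-r+2(r-\mu)=\frac{(r-\mu)^2}{r}\ge0 .
\end{equation}
The ratio is thus nondecreasing on $\bbR$. Both densities integrate to one, so
there is a point $r_0$ such that $\Delta:=f_R-f_G$ is nonpositive to the left
of $r_0$ and nonnegative to its right. Using $\int\Delta(r)\,\rmd r=0$ in the
first and last steps,
\begin{equation}
\big|\bbE[h(R)]-\bbE[h(G)]\big|
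=\bigg|\int\big(h(r)-h(r_0)\big)\Delta(r)\,\rmd r\bigg|
\le L\int(r-r_0)\,\Delta(r)\,\rmd r
=L\big(\bbE[R]-\mu\big).
\end{equation}
By \eqref{eq:chi},
$\bbE[R]-\mu\le\sqrt{n-1}-\sqrt{n-2}=1/(\sqrt{n-1}+\sqrt{n-2})\le1/\sqrt n$.
\qed

\end{document}
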